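\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{numex}[prop]{Example}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\com}{{\scriptscriptstyle\bullet}}
\newcommand{\Gg}{{\mathfrak g}}
\newcommand{\gm}{\Gamma}
\newcommand{\del}{\partial}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short construction of the Chern-Weil map\\
for principal bundles over groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

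\begin{abstract}
Laurent-Gengoux, Tu and Xu showed that a pseudo-connection on a principal
$G$-bundle over a Lie groupoid determines Chern-Weil cocycles, that these are
natural and depend only on the total pseudo-curvature, and that their classes
define an algebra homomorphism independent of the pseudo-connection. We derive
all of this from one commutator identity in the Cartan complex. The cocycle of an
invariant polynomial $f$ of degree $k$ is $(\delta h)^kf$, where $\delta$ is the
total de Rham differential and $h$ is a Koszul homotopy. The proof uses no Weil
algebra, no integration over simplices and no homotopy of connections.

We also show that $(\delta h)^kf$ is equal, as a cochain, to the cocycle obtained
by integration over simplices. For a Lie group it is therefore the Bott-Shulman
cocycle.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

Chern-Weil theory represents the characteristic classes of a principal $G$-bundle
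by differential forms built from a connection. Laurent-Gengoux, Tu and Xu
\cite{LTX} extended it to a principal $G$-bundle $P$ over a Lie groupoid
$\gm\toto\gm_0$. This setting covers bundles over orbifolds, equivariant bundles,
and the universal bundle studied by Bott and Shulman \cite{Bott,BSS}. The forms on
the base are replaced by the double complex $\Omega(\gm_\com)$ of the nerve, with
its total differential $\delta$ and its cup product.

The classical argument does not apply directly, for two reasons. The cup product
is not graded commutative. Moreover, a connection compatible with the action of
$\gm$ need not exist, so one has to start from a {\em pseudo-connection}, that is,
an ordinary connection form $\theta$ on $P\to\gm_0$. Its {\em total
pseudo-curvature} is $\del\theta+\Omega$, where $\Omega$ is the ordinary curvature
and $\del\theta$ compares $\theta$ at the two ends of an arrow. The main theorem
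of \cite{LTX} (Theorem A, or Theorem 6.1 together with Proposition 6.3) is the
following.

\vskip.2in

\noindent{\bf Theorem A.} {\it
\begin{enumerate}
\item Every pseudo-connection $\theta$ on $P$ determines a canonical linear map
\[ z_\theta: S(\Gg^*)^G\to Z^*_{dR}(\gm_\com) \]
into the cocycles of $\Omega(\gm_\com)$. The induced map
\[ w_P: S(\Gg^*)^G\to H^*_{dR}(\gm_\com) \]
is an algebra homomorphism and does not depend on $\theta$. Each $z_\theta(f)$ is
a universal polynomial in the two components $\del\theta$ and $\Omega$ of the
total pseudo-curvature (Proposition \ref{prop:curv}).
\item For every strict homomorphism $\varphi:\gm'\to\gm$ of Lie groupoids,
\[ z_{\varphi^*\theta}=\varphi^*\circ z_\theta
\qquad\mbox{and}\qquad w_{\varphi^*P}=\varphi^*\circ w_P. \]
\end{enumerate}}

\vskip.2in

The proof in \cite{LTX} follows Dupont \cite{Dupont76,Dupont}. One extends
$\theta$ to a connection on the fat realization, applies the Chern-Weil theory of
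commutative $G$-differential algebras there, and integrates over simplices.
Multiplicativity then rests on Dupont's theorem that, in cohomology, integration
takes wedge products to cup products. A variant goes through the simplicial Weil
algebra of Kamber-Tondeur \cite{KT}. A different route is due to
Alekseev-Meinrenken \cite{AM} (see also \cite[Chapter 6]{MeinBook}). They map the
Weil algebra by symmetrization into any non-commutative $\Gg$-differential algebra
with connection, and obtain multiplicativity and independence of the connection
from a homotopy theorem for maps out of the Weil algebra. On that route the
assertion about the pseudo-curvature needs a further argument.

In this paper we give a proof that needs none of these tools, and does not use
classical Chern-Weil theory either. Let $Q\toto P$ be the transformation groupoid
of the $\gm$-action on $P$. Both $S(\Gg^*)^G$ and $\Omega(\gm_\com)$ are
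differential subalgebras of the Cartan complex
\[ C=\big(S(\Gg^*)\otimes\Omega(Q_\com)\big)^G. \]
A pseudo-connection gives an operator $h$ which lowers the polynomial degree, and
for $f$ of degree $k$ we set
\begin{equation}\label{eq:z}
z_\theta(f)=(\delta h)^kf.
\end{equation}
One commutator identity shows that $z_\theta(f)$ lies in $\Omega(\gm_\com)$, that
it is cohomologous to $f$ in $C$, and that $H^*_{dR}(\gm_\com)$ injects into
$H^*(C)$. Thus $w_P(f)$ is just the class of $f$ in $H^*(C)$, which is visibly
multiplicative and independent of $\theta$. The identity involves no
differential, and this is why it does not matter that $\del\theta\neq0$.

The ingredients are classical. For a bundle over a manifold, the comparison of $C$
with the forms on the base is Cartan's theorem \cite[Th\'eor\`eme 3]{Cartan}, and
the operators $K$ and $E$ below are those of its proof in Guillemin-Sternberg
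\cite[Chapter 5]{GS}. The compatibility of contractions with the cup product is
used in \cite{AM}. Simplicial Cartan maps, defined by integration over simplices,
appear in \cite{Mein}. Recently Jiang, Yang and Chen \cite[\S3]{JYC} applied
Cartan's theorem to the de Rham double complex of a groupoid with a free
$G$-action, obtaining an isomorphism of cohomology groups. Our contribution is the
observation that the Koszul identity alone yields all of Theorem A, together with
the following equality of cochains, which to our knowledge is new.

\vskip.2in

\noindent{\bf Theorem B.} {\it
Let $\theta_0,\dots,\theta_n$ be the pull-backs of $\theta$ to $Q_n$ under the
vertex maps, and let $\widetilde\Omega_n$ be the curvature of the connection
$\sum_it_i\theta_i$ on $\Delta_n\times Q_n$. Then for all $f\in S^k(\Gg^*)^G$,
\[ (\delta h)^kf=\sum_n\int_{\Delta_n}f(\widetilde\Omega_n). \]}

\vskip.1in

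The right-hand side is the definition of $z_\theta(f)$ in \cite{LTX}, so the two
maps are the same. Theorem B is not used in the proof of Theorem A. From the two
theorems we recover in a few lines Theorems B, D and F of \cite{LTX}, which
compare $z_\theta$ with the classical, the Bott-Shulman and the universal
Chern-Weil maps.

Section 2 recalls the definitions. Section 3 proves the commutator identity, and
Section 4 deduces Theorem A. Section 5 contains Theorem B and its applications.

Throughout, $G$ is an arbitrary Lie group, not assumed compact or connected. We
fix a basis $(X_a)$ of its Lie algebra $\Gg$, with linear coordinates $(x^a)$, and
write $\omega^a$ for the components of a $\Gg$-valued form $\omega$. Contraction
with the vector field generated by $X\in\Gg$ is written $i_X$, and $i_a=i_{X_a}$.
The signs in $\Omega(\gm_\com)$ are those of \cite{LTX}.

\section{Principal $G$-bundles over groupoids}

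\subsection{De Rham cohomology}

Let $\gm\toto\gm_0$ be a Lie groupoid with source $\beta$ and target $\alpha$, and
let $\gm_n$ be the manifold of strings $(\gamma_1,\dots,\gamma_n)$ with
$\beta(\gamma_i)=\alpha(\gamma_{i+1})$. The face map
$\epsilon_i:\gm_n\to\gm_{n-1}$ drops $\gamma_1$ if $i=0$, drops $\gamma_n$ if
$i=n$, and multiplies $\gamma_i$ and $\gamma_{i+1}$ otherwise. For $n=1$ this
means $\epsilon_0=\beta$ and $\epsilon_1=\alpha$.

The space $\Omega(\gm_\com)=\bigoplus_{l,n}\Omega^l(\gm_n)$, graded by $l+n$, is a
differential graded algebra. On $\Omega(\gm_n)$ its differential is
\[ \delta=(-1)^nd+\del,\qquad \del=\sum_i(-1)^i\epsilon_i^*. \]
The cup product of $\omega\in\Omega^l(\gm_m)$ and $\omega'\in\Omega(\gm_n)$ is
\[ \omega\vee\omega'=(-1)^{ln}\,{\rm fr}^*\omega\wedge{\rm bk}^*\omega'
\ \in\ \Omega(\gm_{m+n}), \]
where ${\rm fr}=\epsilon_{m+1}\circ\cdots\circ\epsilon_{m+n}$ keeps the first $m$
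arrows and ${\rm bk}=(\epsilon_0)^m$ keeps the last $n$. We write
$Z^*_{dR}(\gm_\com)$ for the cocycles and $H^*_{dR}(\gm_\com)$ for the cohomology
algebra.

\subsection{Pseudo-connections and pseudo-curvatures}

\begin{defn}
A {\em principal $G$-bundle over $\gm$} is a right principal $G$-bundle
$\pi:P\to\gm_0$ with a smooth left action of $\gm$ along $\pi$ which commutes with
the action of $G$. A {\em pseudo-connection} is a connection form
$\theta\in\Omega^1(P)\otimes\Gg$ of the bundle $P\to\gm_0$.
\end{defn}

The nerve of the transformation groupoid $Q\toto P$ consists of $Q_0=P$ and
\[ Q_n=\{(\gamma_1,\dots,\gamma_n;\,p_0,\dots,p_n)\in\gm_n\times P^{n+1}\ |\
\pi(p_i)=\beta(\gamma_i),\ p_{i-1}=\gamma_i\,p_i \mbox{ for } 1\le i\le n\}. \]
Each $Q_n\to\gm_n$ is a principal $G$-bundle for the diagonal action, and the face
map $\epsilon_i$, which omits $p_i$, is equivariant. By pull-back we identify
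$\Omega(\gm_\com)$ with the differential subalgebra of $\Omega(Q_\com)$ consisting
of the forms which are $G$-invariant and {\em horizontal}, that is, annihilated by
all $i_X$.

Let $\theta$ be a pseudo-connection and $\Omega=d\theta+\half[\theta,\theta]$. The
{\em total pseudo-curvature} is $\del\theta+\Omega\in\Omega(Q_\com)\otimes\Gg$. On
$Q_n$ we put
\[ \theta_i=p_i^*\theta,\qquad \Omega_i=p_i^*\Omega,\qquad
\eta_i=\theta_i-\theta_{i-1}. \]
Every $\theta_i$ is a connection form of $Q_n\to\gm_n$, so the $\Omega_i$ and the
$\eta_i$ are horizontal. The form $\eta_i$ is the pull-back of $\del\theta$ under
the map $Q_n\to Q_1$ which keeps the $i$-th arrow.

\section{The Cartan complex}

\subsection{Equivariant forms}

We view the elements of $S(\Gg^*)\otimes\Omega(Q_\com)$ as polynomial maps
$\omega:\Gg\to\Omega(Q_\com)$, apply $\delta$ and $\vee$ pointwise, and give the
variables $x^a$ total degree $2$. Let $C$ be the subalgebra of maps satisfying
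$R_g^*(\omega(X))=\omega({\rm Ad}_gX)$ for all $g\in G$. We write $C^r$ for the
part of $C$ which is homogeneous of degree $r$ {\em as a polynomial in $X$}. For
$\omega$ with values in $\Omega(Q_n)$, set
\[ (\iota\omega)(X)=(-1)^n\,i_X\,\omega(X). \]
Then $\iota$ maps $C^r$ to $C^{r+1}$ and $\iota^2=0$. Like $(-1)^nd$, the operator
$\iota$ is an odd derivation of the cup product and anticommutes with $\del$,
because $i_X$ is an odd derivation of the wedge product and commutes with the
$\epsilon_i^*$. Hence $(\delta\iota+\iota\delta)\omega$ is the map
$X\mapsto L_X\omega(X)$. This vanishes for $\omega\in C$, since
${\rm Ad}_{\exp tX}X=X$. So $C$ is a differential graded algebra with differential
\[ D=\delta-\iota. \]

It has two differential subalgebras, neither of which involves a
pseudo-connection. The first is
\begin{equation}\label{eq:basic}
\Omega(\gm_\com)=\{\omega\in C^0\ |\ \iota\omega=0\},
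\end{equation}
on which $D=\delta$. The second is $S(\Gg^*)^G$, where $f(X)$ is regarded as a
constant function on $Q_0$. On this subalgebra $D=0$.

\subsection{The Koszul homotopy}

Fix a pseudo-connection $\theta$. For a polynomial map $\omega$ with values in
$\Omega(Q_n)$, set
\[ K\omega=(-1)^n\sum_a\theta_0^a\wedge\frac{\del\omega}{\del x^a},
\qquad E=\iota K+K\iota. \]
Up to sign, $K$ is the derivative in the direction of the equivariant form
$\theta_0$. It is therefore independent of the basis and maps $C^r$ to $C^{r-1}$.

\begin{lem}\label{lem:koszul}
Let $r>0$. Then $E$ is invertible on $C^r$, and the operator
$h=KE^{-1}:C^r\to C^{r-1}$ satisfies
\begin{equation}\label{eq:step}
\omega+Dh\omega=\delta h\omega
\qquad\mbox{for all $\omega\in C^r$ with $\iota\omega=0$.}
\end{equation}
\end{lem}

\begin{pf}
The signs $(-1)^n$ in $\iota$ and $K$ cancel. Since $i_b\theta_0^a$ and
$\del x^b/\del x^a$ both equal the Kronecker symbol, the Leibniz rule gives
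\begin{equation}\label{eq:euler}
E=\sum_ax^a\frac{\del}{\del x^a}+\sum_a\theta_0^a\wedge i_a .
\end{equation}
As $\theta_0$ is a connection form, every element of
$S^r(\Gg^*)\otimes\Omega(Q_n)$ has a unique expansion
\begin{equation}\label{eq:expand}
\omega=\sum_{j\ge0}\ \sum_{a_1<\dots<a_j}
\theta_0^{a_1}\wedge\dots\wedge\theta_0^{a_j}\wedge\omega_{a_1\dots a_j}
\end{equation}
with horizontal coefficients. By Eq.~(\ref{eq:euler}), $E$ multiplies the $j$-th
term by $r+j>0$. So $E$ is invertible in polynomial degree $r$. Its inverse is a
polynomial in $E$ and thus preserves $C^r$.

Since $\iota^2=0$, the operator $E$ commutes with $\iota$. If $\iota\omega=0$, it
follows that $\iota E^{-1}\omega=0$, and so
$\iota h\omega=(E-K\iota)E^{-1}\omega=\omega$. This is Eq.~(\ref{eq:step}).
\end{pf}

\begin{cor}\label{cor:inj}
The inclusion $\Omega(\gm_\com)\subset C$ induces an injective algebra
homomorphism $H^*_{dR}(\gm_\com)\to H^*(C)$.
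\end{cor}

\begin{pf}
Suppose that $\omega\in\Omega(\gm_\com)$ equals $D\mu$, where
$\mu=\mu^0+\dots+\mu^r$ with $\mu^j\in C^j$. Choose $\mu$ with $r$ minimal. The
component of $D\mu$ in $C^{r+1}$ vanishes, so $\iota\mu^r=0$. If $r>0$, then by
Eq.~(\ref{eq:step}) the element $\mu+Dh\mu^r$ is a primitive of $\omega$ of
smaller polynomial degree. Hence $r=0$. By Eq.~(\ref{eq:basic}), $\mu$ lies in
$\Omega(\gm_\com)$, and $\omega=\delta\mu$.
\end{pf}

\section{Chern-Weil map}

\subsection{Main theorem}

For $f\in S^k(\Gg^*)^G\subset C^k$ we define $z_\theta(f)=(\delta h)^kf\in C^0$ as
in Eq.~(\ref{eq:z}), and we extend $z_\theta$ linearly.

Let $P'$ be a principal $G$-bundle over another Lie groupoid $\gm'$. By a
{\em morphism} $\varphi:(\gm',P')\to(\gm,P)$ we mean a strict homomorphism
$\gm'\to\gm$ together with a $G$-equivariant smooth map $P'\to P$ covering it,
such that $\varphi(\gamma'p')=\varphi(\gamma')\varphi(p')$. Every strict
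homomorphism gives such a morphism, with
$P'=\varphi^*P=\gm'_0\times_{\gm_0}P$.

\begin{them}\label{th:main}
\begin{enumerate}
\item The map $z_\theta$ takes values in $Z^*_{dR}(\gm_\com)$. The induced map
$w_P:S(\Gg^*)^G\to H^*_{dR}(\gm_\com)$ is an algebra homomorphism and does not
depend on $\theta$.
\item For every morphism $\varphi:(\gm',P')\to(\gm,P)$ we have
$z_{\varphi^*\theta}=\varphi^*\circ z_\theta$ and $w_{P'}=\varphi^*\circ w_P$.
\end{enumerate}
\end{them}

\begin{pf}
1) Let $\omega\in C^r$ be a $D$-cocycle. Then $\delta\omega=0$ and
$\iota\omega=0$, since these two elements have different polynomial degrees. If
$r>0$, Eq.~(\ref{eq:step}) shows that $\delta h\omega\in C^{r-1}$ is a $D$-cocycle
cohomologous to $\omega$. Starting from $f$ and applying this $k$ times, we find
that $z_\theta(f)\in C^0$ is a $D$-cocycle cohomologous to $f$. By
Eq.~(\ref{eq:basic}) it belongs to $Z^{2k}_{dR}(\gm_\com)$.

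Consequently the composition
\[ S(\Gg^*)^G\longrightarrow H^*_{dR}(\gm_\com)\longrightarrow H^*(C),
\qquad f\mapsto[z_\theta(f)], \]
is the map $f\mapsto[f]$, which is an algebra homomorphism and does not involve
$\theta$. The second arrow is an injective algebra homomorphism by Corollary
\ref{cor:inj}, and does not involve $\theta$ either. So the first arrow is an
algebra homomorphism independent of $\theta$.

2) The induced maps $Q'_n\to Q_n$ are $G$-equivariant, commute with the face maps,
and pull $\theta_0$ back to $(\varphi^*\theta)_0$. Hence $\varphi^*$ commutes with
$\delta$, $\iota$ and $K$, and therefore with $E$ and $h$. It also fixes $f$. This
gives the first identity, and the second follows by 1).
\end{pf}

\subsection{Dependence on the total pseudo-curvature}

For $u\in S(\Gg^*)$ and $v\in\wedge\Gg^*$, substitution with the wedge product
gives forms $u(\Omega)\in\Omega(Q_0)$ and $v(\del\theta)\in\Omega(Q_1)$. The next
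statement is the precise sense, as in \cite[Proposition 6.3]{LTX}, in which the
total pseudo-curvature determines $z_\theta$.

\begin{prop}\label{prop:curv}
For every $f\in S(\Gg^*)^G$, the cocycle $z_\theta(f)$ is a finite sum of cup
products
\begin{equation}\label{eq:word}
u_0(\Omega)\vee v_1(\del\theta)\vee u_1(\Omega)\vee\dots\vee
v_n(\del\theta)\vee u_n(\Omega).
\end{equation}
The elements $u_i\in S(\Gg^*)$ and $v_i\in\wedge\Gg^*$ which occur can be chosen
to depend only on $\Gg$ and $f$, and not on $\gm$, $P$ or $\theta$.
\end{prop}

\begin{pf}
Consider on each $Q_n$ the polynomials with real coefficients in the $x^a$,
$\theta_0^a$, $\eta_i^a$ and $\Omega_i^a$, multiplied by the wedge product. They
include the components of $\theta_i=\theta_0+\eta_1+\dots+\eta_i$. Each operator
occurring in $(\delta h)^k$ acts on these polynomials by a rule which depends only
on $\Gg$. For $K$ this is its definition. The $\epsilon_j^*$ renumber the
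$\theta_i$ and the $\Omega_i$. For $d$ we have
$d\theta_i=\Omega_i-\half[\theta_i,\theta_i]$ and
$d\Omega_i=[\Omega_i,\theta_i]$. Finally, by Eq.~(\ref{eq:euler}), $E^{-1}$
divides a monomial by the number of its factors $x^a$ and $\theta_0^a$.

Thus the component of $z_\theta(f)$ on $Q_n$ is a universal polynomial in the
$\theta_0^a$, $\eta_i^a$ and $\Omega_i^a$. It is horizontal by Theorem
\ref{th:main}. By the uniqueness of the expansion (\ref{eq:expand}), the monomials
containing a factor $\theta_0^a$ add up to zero and may be deleted. Each remaining
monomial can be reordered as
\[ u_0(\Omega_0)\wedge v_1(\eta_1)\wedge u_1(\Omega_1)\wedge\dots\wedge
v_n(\eta_n)\wedge u_n(\Omega_n), \]
and this is the cup product (\ref{eq:word}) up to a sign determined by the
degrees.
\end{pf}

Theorem \ref{th:main} and Proposition \ref{prop:curv} together prove Theorem A.

\begin{numex}
Let $f(X)=\la X,X\ra$ for an invariant symmetric bilinear form. Then
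$hf=\la\theta,X\ra$ and
\[ \delta hf=\la\Omega,X\ra-\half\la[\theta,\theta],X\ra+\la\del\theta,X\ra. \]
The operator $E$ multiplies these three terms by $1$, $3$ and $1$. Hence
\[ h\delta hf=\la\theta,\Omega\ra-\tfrac16\la\theta,[\theta,\theta]\ra
-\la\theta_0,\theta_1\ra, \]
which is the Chern-Simons form on $Q_0$ plus a $2$-form on $Q_1$. Applying
$\delta$, we find that the components of $z_\theta(f)$ on $\gm_0$, $\gm_1$ and
$\gm_2$ are
\[ \la\Omega,\Omega\ra,\qquad
\la\eta_1,\Omega_0+\Omega_1\ra-\tfrac16\la\eta_1,[\eta_1,\eta_1]\ra,\qquad
-\la\eta_1,\eta_2\ra. \]
\end{numex}

\begin{rmk}
Since $h$ preserves the simplicial degree and $\delta$ raises it by at most one,
Eq.~(\ref{eq:z}) shows at once that $z_\theta(f)$ has no component on $\gm_n$ for
$n>k$. Note also that Sections 3 and 4 use only the face maps of $Q_\com$. They
apply without change to a principal $G$-bundle over any simplicial manifold.
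\end{rmk}

\section{Comparison with other constructions}

\subsection{Integration over simplices}

The simplex $\Delta_n$, with barycentric coordinates $(t_0,\dots,t_n)$, is
oriented by $dt_1\wedge\dots\wedge dt_n$. When integrating a form on
$\Delta_n\times M$ along $\Delta_n$, we write the $dt_i$ on the left. Stokes'
formula then reads
\begin{equation}\label{eq:stokes}
\int_{\Delta_n}d\omega=(-1)^n\,d\int_{\Delta_n}\omega
+\sum_{i=0}^n(-1)^i\int_{\{t_i=0\}}\omega .
\end{equation}
Let $\widetilde\Omega_n$ be the curvature of $\sum_it_i\theta_i$ on
$\Delta_n\times Q_n$. The cocycle which \cite[\S5.1]{LTX} assigns to $f$ is
\[ b=\sum_nb_n,\qquad b_n=\int_{\Delta_n}f(\widetilde\Omega_n)\in\Omega(\gm_n). \]

\begin{them}\label{th:simplex}
For every $f\in S^k(\Gg^*)^G$ we have $b=z_\theta(f)$.
\end{them}

We first give a criterion for recognizing $z_\theta(f)$.

\begin{lem}\label{lem:unique}
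Let $f\in S^k(\Gg^*)^G$ with $k>0$, and let $c\in C^0$. If $c-f=DY$ for some
$Y\in K(C^1\oplus\dots\oplus C^k)$, then $c=z_\theta(f)$.
\end{lem}

\begin{pf}
We have $K^2=0$, since the $\theta_0^a$ anticommute and the $\del/\del x^a$
commute. So $E$ commutes with $K$ as well as with $\iota$, and $K\iota K=KE$. On
$C^r$ with $r>0$ this gives $h\iota K=K\iota KE^{-1}=K$. Therefore the components
$Y^r\in C^r$ of $Y$ satisfy $Y^r=h\iota Y^r$.

Sorted by polynomial degree, the equation $DY=c-f$ reads
\[ \iota Y^{k-1}=f,\qquad \iota Y^{r-1}=\delta Y^r\quad(0<r<k),\qquad
\delta Y^0=c. \]
Hence $Y^{k-1}=hf$ and $Y^{r-1}=h\delta Y^r$, so that $c=(\delta h)^kf$.
\end{pf}

To prove Theorem \ref{th:simplex} we construct $Y$ by adding one vertex to each
simplex. For $n=0$ this is the transgression between $\theta$ and the universal
connection which Nicolaescu \cite{Nic} uses to prove Cartan's theorem.

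\begin{pf}
The case $k=0$ is clear, so let $k>0$. Denote the barycentric coordinates of
$\Delta_{n+1}$ by $(s,t_0,\dots,t_n)$. On $\Delta_{n+1}\times Q_n$ put, for
$X\in\Gg$,
\[ A=\sum_{i=0}^nt_i\theta_i,\qquad F=dA+\half[A,A],\qquad \Phi=F+sX. \]
Define $Y=\sum_nY_n$ and $U=\sum_nU_n$ by
\[ Y_n=\int_{\Delta_{n+1}}f(\Phi),\qquad
U_n=\int_{\Delta_{n+1}}dt_0\wedge\frac{f(F+sX)-f(F)}{s}. \]
The quotient is a polynomial in $s$, and both sums are finite for degree reasons.
Since $f$ is invariant and $F$ is equivariant, we have $Y\in C$ and
$U\in C^1\oplus\dots\oplus C^k$. By Lemma \ref{lem:unique} it suffices to show
that $Y=KU$ and $DY=b-f$.

The only term of $\Phi$ containing $dt_0$ is $dt_0\wedge\theta_0$, where we use
$t_0,\dots,t_n$ as coordinates on $\Delta_{n+1}$. Terms of $f(\Phi)$ without
$dt_0$ integrate to zero. So Taylor's formula gives
\[ Y_n=\sum_a\int_{\Delta_{n+1}}dt_0\wedge\theta_0^a\wedge
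\frac{\del f}{\del x^a}(\Phi)
=(-1)^n\sum_a\theta_0^a\wedge\int_{\Delta_{n+1}}dt_0\wedge
\frac{\del f}{\del x^a}(\Phi)=KU_n. \]

Next, from $i_XA=(1-s)X$ and $L_XA=[A,X]$ we obtain
\[ i_XF=ds\,X+s[A,X]=d(sX)+[A,sX]. \]
Together with the Bianchi identity $dF+[A,F]=0$, this gives
$(d-i_X)\Phi=-[A,\Phi]$. As $f$ is invariant, $(d-i_X)f(\Phi)=0$. We integrate
this identity over $\Delta_{n+1}$ using Eq.~(\ref{eq:stokes}). The face $s=0$
contributes $b_n$. For $n>0$ the face $t_i=0$ contributes
$(-1)^{i+1}\epsilon_i^*Y_{n-1}$. For $n=0$ the face $t_0=0$ is the vertex $s=1$,
where $\Phi=X$, and it contributes $-f$. Thus
\[ (d-i_X)Y_0=b_0-f,\qquad (-1)^n(d-i_X)Y_n+\del Y_{n-1}=b_n\quad(n>0). \]
These equations say that $DY=b-f$.
\end{pf}

Theorems B and F of \cite{LTX} are special cases.

\begin{cor}\label{cor:special}
\begin{enumerate}
\item If $\del\theta=0$, then $z_\theta(f)=f(\Omega)\in\Omega(\gm_0)$, and this
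form is annihilated by both $d$ and $\del$. In particular, if $\gm$ is a manifold,
$z_\theta$ is the classical Chern-Weil map.
\item For the bundle $G\to\cdot$ over the groupoid $G\toto\cdot$, with the left
Maurer-Cartan form as pseudo-connection, $z_\theta$ is the Bott-Shulman map.
\end{enumerate}
\end{cor}

\begin{pf}
1) All the $\theta_i$ on $Q_n$ are equal, so $\widetilde\Omega_n$ contains no
$dt_i$ and $b_n=0$ for $n>0$. Thus $z_\theta(f)=b_0=f(\Omega)$. The equation
$\delta z_\theta(f)=0$ gives $df(\Omega)=0$ and $\del f(\Omega)=0$.

2) For this bundle the integrals $b_n$ are the Bott-Shulman forms \cite{BSS},
\cite[Chapter 6]{Dupont}.
\end{pf}

\subsection{Universal Chern-Weil map}

Let $\gm[P]\toto P$ be the groupoid of triples $(p,\gamma,q)$ with
$\pi(p)=\alpha(\gamma)$ and $\pi(q)=\beta(\gamma)$, multiplied by
$(p,\gamma,q)(q,\gamma',q')=(p,\gamma\gamma',q')$. There are strict homomorphisms
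\[ \gm\stackrel{\tau}{\longleftarrow}\gm[P]\stackrel{\sigma}{\longrightarrow}G,
\qquad \tau(p,\gamma,q)=\gamma,\qquad \gamma\,q=p\,\sigma(p,\gamma,q). \]
The map $\tau^*$ is an isomorphism on de Rham cohomology, because $\tau$ is a
Morita equivalence \cite{BX}. Let $w_G:S(\Gg^*)^G\to H^*_{dR}(G_\com)$ be the
Bott-Shulman map. The {\em universal Chern-Weil map} of $P$ is defined in
\cite{LTX} as $(\tau^*)^{-1}\circ\sigma^*\circ w_G$. Morita invariance is needed
here only for this definition to make sense. We conclude with Theorem D of
\cite{LTX}.

\begin{cor}
We have $\tau^*\circ w_P=\sigma^*\circ w_G$. Hence $w_P$ is the universal
Chern-Weil map of $P$.
\end{cor}

\begin{pf}
Make $P\times G\to P$ a principal $G$-bundle over $\gm[P]$ by setting
$(p,\gamma,q)\cdot(q,g)=(p,\sigma(p,\gamma,q)g)$. Then $(q,g)\mapsto qg$ is a
morphism to $P$ over $\tau$, and $(q,g)\mapsto g$ is a morphism to the bundle
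$G\to\cdot$ over $\sigma$. By Theorem \ref{th:main}(2) and Corollary
\ref{cor:special}(2), both sides of the asserted identity equal $w_{P\times G}$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AM}
A. Alekseev and E. Meinrenken, Lie theory and the Chern-Weil homomorphism,
{\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 38} (2005), 303--338.

\bibitem{BX}
K. Behrend and P. Xu, Differentiable stacks and gerbes,
{\em J. Symplectic Geom.} {\bf 9} (2011), 285--341.

\bibitem{Bott}
R. Bott, On the Chern-Weil homomorphism and the continuous cohomology of Lie
groups, {\em Adv. Math.} {\bf 11} (1973), 289--303.

\bibitem{BSS}
R. Bott, H. Shulman and J. Stasheff, On the de Rham theory of certain classifying
spaces, {\em Adv. Math.} {\bf 20} (1976), 43--56.

\bibitem{Cartan}
H. Cartan, La transgression dans un groupe de Lie et dans un espace fibr\'e
principal, {\em Colloque de topologie (espaces fibr\'es), Bruxelles, 1950},
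57--71.

\bibitem{Dupont76}
J. L. Dupont, Simplicial de Rham cohomology and characteristic classes of flat
bundles, {\em Topology} {\bf 15} (1976), 233--245.

\bibitem{Dupont}
J. L. Dupont, {\em Curvature and characteristic classes}, Lecture Notes in Math.
{\bf 640}, Springer, 1978.

\bibitem{GS}
V. Guillemin and S. Sternberg, {\em Supersymmetry and equivariant de Rham theory},
Springer, 1999.

\bibitem{JYC}
F. Jiang, Y. Yang and B. Chen, Equivariant basic cohomology of Lie groupoids,
arXiv:2606.06163.

\bibitem{KT}
F. Kamber and Ph. Tondeur, {\em Foliated bundles and characteristic classes},
Lecture Notes in Math. {\bf 493}, Springer, 1975.

\bibitem{LTX}
C. Laurent-Gengoux, J.-L. Tu and P. Xu, Chern-Weil map for principal bundles over
groupoids, {\em Math. Z.} {\bf 255} (2007), 451--491. Numbering refers to
arXiv:math/0401420.

\bibitem{Mein}
E. Meinrenken, Witten's formulas for intersection pairings on moduli spaces of
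flat $G$-bundles, {\em Adv. Math.} {\bf 197} (2005), 140--197.

\bibitem{MeinBook}
E. Meinrenken, {\em Clifford algebras and Lie theory}, Springer, 2013.

\bibitem{Nic}
L. I. Nicolaescu, On a theorem of Henri Cartan concerning the equivariant
cohomology, arXiv:math/0005068.

\end{thebibliography}

\end{document}
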